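\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ncvir}{\mathrm{ncvir}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
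\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ad}{ad}

\title[A non-commutative Gauss--Bonnet theorem]
{A Gauss--Bonnet theorem for non-commutative virtual structure sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The non-commutative virtual structure sheaf of a moduli space of stable
sheaves is an infinite sum, of which Toda defined the truncations.
We evaluate this sum. In virtual dimension $n\ge 2$, the Hilbert--Samuel
function of the moduli space in its non-commutative thickening is a
constant plus $n^w$ times a polynomial in the order $w$. The constant is
the virtual topological Euler characteristic divided by $1-n$, so on a
surface it computes the instanton part of the Vafa--Witten invariant.
We prove similar formulas with arbitrary higher obstruction spaces,
and for the underived thickenings of moduli spaces on K3 surfaces.
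We also show that the Euler characteristics of the natural truncations
determine all the virtual Chern numbers.
\end{abstract}

\maketitle

\section{Introduction}
This paper studies the enumerative content of the non-commutative (NC)
virtual structure sheaves which Toda~\cite{Tod2} attached to moduli spaces
of stable sheaves. They were introduced in search of an NC counterpart of
Donaldson--Thomas theory, and only their finite order truncations could be
defined. We show that the whole sheaf has a regularized Euler
characteristic, and that it is given by a Gauss--Bonnet formula.
Below we review Toda's construction, state the formula in three settings,
and describe the information carried by the truncations.

\subsection{NC virtual structure sheaves}
Let $M$ be a fine projective moduli space of stable sheaves on a smooth
projective variety. Its completed local ring at $[E]$ is the
abelianization of the NC deformation algebra
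\begin{align}\label{intro:R}
R_E^{\nc}=\widehat{T}(\Ext^1(E,E)^{\vee})\Big/
\Big(\sum_{j\ge 2}m_j^{\vee}\Big),
\end{align}
where $m_j\colon \Ext^1(E,E)^{\otimes j}\to\Ext^2(E,E)$ are the
$A_\infty$-products. In~\cite{Tod1}, Toda spread these algebras out to
affine NC schemes in the sense of Kapranov~\cite{Kap}, which cover $M$ and
are isomorphic on the overlaps. In~\cite{Tod2}, he resolved them by sheaves
of dg-algebras $\cO^{\nc}_{\bullet}$, called a \textit{quasi NCDG structure}.

If $\Ext^{\ge 3}(E,E)=0$ on $M$, then $M$ has a perfect obstruction theory
$\cE$ of rank $n=1-\chi(E,E)$, and a virtual structure sheaf
$\cO_M^{\vir}$. The NC version of the latter ought to be
\begin{align}\label{intro:sum}
\sum_{i}(-1)^i[\cH_i(\cO^{\nc}_{\bullet})],
\end{align}
which is an infinite sum. Toda replaced $\cO^{\nc}_\bullet$ by its quotient
by the step $F^{d+1}$ of Kapranov's commutator filtration, and obtained
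classes $(\cO_M^{\ncvir})^{\le d}\in K_0(M)$. He expressed them by Schur
complexes of $\cE$, showed that they equal $\cO_M^{\vir}$ if $n=0$, and
suggested that they yield interesting invariants if $n>0$.
Three questions remain. Does (\ref{intro:sum}) have a value?
What can be said when there are higher obstructions?
Which invariants do the truncations compute?

\subsection{The Gauss--Bonnet formula}
We filter $\cO^{\nc}_\bullet$ by giving weight $k$ to an iterated commutator
of $k\ge 2$ elements. This filtration $W^\bullet$, which is due to
Polishchuk--Tu~\cite{PT}, defines the same topology as $F^\bullet$.
The quotient by $W^{w+1}$ plays the role of the $w$-th infinitesimal
neighborhood of the derived moduli space in its NC thickening.
It has a class $(\cO_M^{\ncvir})_{\le w}\in K_0(M)$. As with Toda's classes,
this class makes sense for any perfect obstruction theory. Let
\begin{align*}
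e^{\vir}(M)=\int_{[M]^{\vir}}c_n(\cE^{\vee})
\end{align*}
be the virtual topological Euler characteristic~\cite{FG}.

\begin{thm}[Theorem~\ref{thm:GB}]\label{intro:A}
Let $M$ be a projective scheme with a perfect obstruction theory of rank
$n\ge 2$. There is a polynomial $P$ of degree at most $n$ such that
\begin{align*}
\chi\big(M,(\cO_M^{\ncvir})_{\le w}\big)
=\frac{e^{\vir}(M)}{1-n}+n^wP(w),\qquad w\ge n-1.
\end{align*}
\end{thm}

By analogy with the constant term of a Hilbert polynomial, we call the first
term the \textit{NC arithmetic genus} and denote it by $\chi^{\nc}(M)$.
It is the value of the Euler characteristic of (\ref{intro:sum}), summed by
weight, under analytic continuation. For every prime $p$ dividing $n$, that
sum also converges to $\chi^{\nc}(M)$ in $\Q_p$.
For moduli spaces of sheaves the formula reads
\begin{align}\label{intro:law}
\chi^{\nc}(M)=\frac{e^{\vir}(M)}{\chi(E,E)}.
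\end{align}
Thus the commutative structure sheaf computes the Todd genus, while the NC
structure sheaf computes the Euler number. On a surface, the instanton part
of the Vafa--Witten invariant is $(-1)^n(1-n)\chi^{\nc}(M)$
(Corollary~\ref{cor:VW}).

\subsection{Higher obstructions and K3 surfaces}
With higher obstructions, even the commutative dg-structure sheaf may have
unbounded cohomology. We then filter $\cO^{\nc}_\bullet$ by the order of
vanishing along an ordinary closed subscheme $Y\subset M$, for instance
$Y=M$. The quotients are always bounded, and give classes
$(\cO_Y^{\nc})_{\le w}\in K_0(Y)$. Let $e^F(Y)$ be the degree of Fulton's
Chern class of $Y$. For smooth $Y$, it is the topological Euler
characteristic $e(Y)$.

\begin{thm}[Theorem~\ref{thm:GB}]\label{intro:B}
Let $M$ be projective, and the truncation of a smooth dg-scheme of virtual
dimension $n\neq 1$ and arbitrary amplitude, with a smooth quasi NCDG
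structure. For any closed subscheme $Y\subset M$ there is a polynomial $P_Y$
such that
\begin{align*}
\chi\big(Y,(\cO_Y^{\nc})_{\le w}\big)=\frac{e^F(Y)}{1-n}+n^wP_Y(w),
\qquad w\gg 0.
\end{align*}
\end{thm}

For smooth $Y$, the constant is the Euler characteristic that a local system
of rank $1/(1-n)$ would have. It does not see how $Y$ is embedded.

On a K3 surface, the trivial obstruction bundle $\Ext^2(E,E)$ makes Toda's
virtual classes vanish. In this case we compute the underived thickening
$\cO_M^{\nc}$ of~\cite{Tod1} itself, and find the law (\ref{intro:law}) again.

\begin{thm}[Theorem~\ref{thm:K3}]\label{intro:C}
Let $M$ be a moduli space as in~\cite{Tod1} on a K3 surface, of dimension
$2k\ge 4$. Put $\xi=k+\sqrt{k^2-1}$. There are polynomials $P_{\pm}$ such that
\begin{align*}
\chi(M,\cO_M^{\nc}/W^{w+1})=\frac{e(M)}{\chi(E,E)}
+\xi^{w}P_+(w)+\xi^{-w}P_-(w),\qquad w\gg 0.
\end{align*}
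\end{thm}

These constants are the Fourier coefficients of a primitive of
$-1/(2\Delta)$, where $\Delta$ is the modular discriminant
(Corollary~\ref{cor:K3}).

\subsection{Virtual Chern numbers}
Dividing by both $F^{d+1}$ and $W^{w+1}$ gives classes
$(\cO_M^{\ncvir})^{\le d}_{\le w}$, which are Toda's classes when $w\ge 2d$.
Their Euler characteristics are combinations of virtual Chern numbers.
We prove the converse.

\begin{thm}[Theorem~\ref{thm:cob}]\label{intro:D}
In each virtual dimension $n\ge 2$, every virtual Chern number is a universal
finite $\Q$-linear combination of the numbers
$\chi\big(M,(\cO_M^{\ncvir})^{\le d}_{\le w}\big)$.
\end{thm}

So these NC invariants carry exactly the same information as the virtual
cobordism class of~\cite{CFK},~\cite{Shen}. In particular they determine the
virtual elliptic genus. The proof uses the free Lie powers of $\cE$ whose
degrees are products of widely separated primes.

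\subsection{Earlier work and scope}
For NC smooth schemes, $\gr_W$ was computed by
Polishchuk--Tu~\cite[Corollary~2.3.15]{PT}. Section~\ref{sec:W} extends their
result to dg-algebras and to ideals, using a Taylor expansion as they do.
Lemma~\ref{lem:poly} is known: its two cases are due to
Fantechi--G\"ottsche~\cite[Section~4]{FG} and Thomas~\cite{Tho}.
The Chern characters of free Lie powers were studied by
Kazarian--Shapiro~\cite{KS}.

We neither assume nor prove that quasi NCDG structures glue. The numbers in
Theorem~\ref{intro:B} are not claimed to be deformation invariant.
Theorem~\ref{intro:D} uses both indices $d$ and $w$, and we do not know
whether the pairs with $w\ge 2d$ suffice. In virtual dimension zero the NC
virtual classes give nothing new, as Toda showed.

\subsection{Plan of the paper}
Section~\ref{sec:W} describes the weight filtration and defines our classes.
Theorems~\ref{intro:A} and~\ref{intro:B} are proved in Section~\ref{sec:GB},
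and Theorem~\ref{intro:D} in Section~\ref{sec:cob}.
Section~\ref{sec:surf} treats sheaves on surfaces and proves
Theorem~\ref{intro:C}.

\subsection{Notation and convention}
Schemes are quasi-projective over $\C$. Grothendieck groups and Chow groups
have rational coefficients. Commutators, derivations and symmetric powers of
graded objects obey the sign rule. We write $T$, $S$, $L$ and $U$ for the
tensor, symmetric, free Lie and enveloping algebras. The part of $L$ of
length $k$ is $L_k$, and $L^+=\bigoplus_{k\ge 2}L_k$.
For $\cG\in K^0(M)$ we put $S_q(\cG)=\sum_j S^j(\cG)q^j$ and
$\lambda_{-q}(\cG)=S_q(\cG)^{-1}$. We abbreviate the
Poincar\'e--Birkhoff--Witt theorem to PBW.

\section{Weight filtrations}\label{sec:W}
In this section we compute the graded pieces of the weight filtration on a
quasi NCDG structure, and their classes in K-theory.

\subsection{Quasi NCDG structures}
Let $(N,\cO_\bullet)$ be a smooth commutative dg-scheme. Thus $N$ is smooth,
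and $\cO_\bullet=S_{\cO_N}(\cQ_\bullet)$ for a graded vector bundle
$\cQ_\bullet$ of finite rank in negative degrees. Its truncation
$M\subset N$ has structure sheaf $\cH_0(\cO_\bullet)$.
Let $\Omega_\bullet$ be the dg-module of differentials of $\cO_\bullet$, and put
\begin{align*}
\cE=[\Omega_\bullet\otimes_{\cO_\bullet}\cO_M]
=[\Omega_N|_M]+[\cQ_\bullet|_M]\in K^0(M).
\end{align*}
We assume that $M$ is projective, that $N$ has pure dimension, and that $\cE$
has constant rank $n$, the virtual dimension.

The dg-scheme is a \textit{$[0,1]$-manifold} if its tangent complex at each
point of $M$ has cohomology only in degrees $0$ and $1$. In this case $\cE$
is the class of a perfect obstruction theory~\cite{BF}. Moreover, by
\cite[Theorems~2.2.2 and~4.4.2]{CFK} (see \cite[Theorem~2.2]{Tod2}), a
finitely generated locally free dg-module $\cG$ has bounded cohomology, and
\begin{align}\label{CFK}
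[\![\cG]\!]:=\sum_i(-1)^i[\cH_i(\cG)]
=[\cG\otimes_{\cO_\bullet}\cO_M]\cdot\cO_M^{\vir}.
\end{align}

A \textit{smooth quasi NCDG structure} \cite[Definition~2.11]{Tod2} is given
on each member of an affine cover of $N$ by a sheaf of dg-algebras with
abelianization $\cO_\bullet$. This sheaf is obtained, by localization and
completion along commutators, from a dg-algebra whose underlying algebra is a
free product
\begin{align}\label{Lambda}
\Lambda=R\ast T(V_{<0}).
\end{align}
Here $V_{<0}$ is a finite dimensional vector space in negative degrees.
The algebra $R$ is NC smooth, so homomorphisms from $R$ lift along central
extensions of NC nilpotent algebras. On the overlaps there are isomorphisms
whose abelianizations are the identity. No cocycle condition is imposed.
We write $\cO^{\nc}_\bullet$ for any one of these local sheaves.

\subsection{The filtrations}
Let $\Lambda$ be a graded algebra. A \textit{commutator of length} $k\ge2$ is
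an element $[u_1,[u_2,\dots,[u_{k-1},u_k]\dots]]$. Consider products
\begin{align}\label{prod}
v_0c_1v_1\cdots c_rv_r,\qquad r\ge 0,
\end{align}
where $v_i\in\Lambda$ and $c_i$ is a commutator of length $k_i$.
Kapranov's ideal $F^d$ is spanned by the products with $\sum(k_i-1)\ge d$.

\begin{defi}
The ideal $W^w\subset\Lambda$ is spanned by the products (\ref{prod}) with
$\sum k_i\ge w$. For a graded ideal $\cI\subset\Lambda^{ab}$ with preimage
$\widetilde{\cI}\subset\Lambda$, we put
\begin{align*}
W_{\cI}^w=\sum_{a+b=w}\widetilde{\cI}^{\,a}\,W^b.
\end{align*}
\end{defi}

We have $W^1=W^2=F^1$, and $W^w_{\cI}=W^w$ for $\cI=0$. We also have
\begin{align}\label{Wrules}
W^aW^b\subset W^{a+b},\quad [\Lambda,W^b]\subset W^{b+1},\quad
W^{2d+1}\subset F^{d+1}\subset W^{d+2}.
\end{align}
In particular $\gr_W\Lambda$ is an algebra over $\Lambda^{ab}$.
If $\Lambda$ is a dg-algebra and $\cI$ a dg-ideal, then all these ideals are
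dg-ideals.

Let $B=\bigoplus_bB_b$ be the subalgebra of $T_{\cO_\bullet}(\Omega_\bullet)$
generated by $L^+(\Omega_\bullet)$, graded by tensor length.
By PBW, $B=U(L^+(\Omega_\bullet))$. We write $\bar u$ for the image of $u$ in
the abelianization.

\begin{prop}\label{prop:gr}
(i) There is a unique isomorphism of dg $\cO_\bullet$-algebras
$\gr_W\cO^{\nc}_\bullet\cong B$ such that
\begin{align}\label{symbol}
[u_1,[u_2,\dots,u_k]]\longmapsto[d\bar u_1,[d\bar u_2,\dots,d\bar u_k]].
\end{align}

(ii) For $b\le w$, the image of $W^b\cap W^w_{\cI}$ in $B_b$ is
$\cI^{w-b}B_b$.

(iii) The image of $W^b\cap F^d$ in $B_b$ is spanned by the products of at
most $b-d$ elements of $L^+(\Omega_\bullet)$.
\end{prop}

\begin{proof}
The assertions are local and only involve $\cO^{\nc}_\bullet/F^l$ for large
$l$. By \cite[Lemma~2.8]{Tod2}, its sections over small affine open sets have
the form $\Lambda/F^l$ with $\Lambda$ as in (\ref{Lambda}).
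So we argue with $\Lambda$. Put $A=\Lambda^{ab}$, and assume that $\Omega_A$
has a basis $dx_1,\dots,dx_e$ with $x_i$ homogeneous.
Let $V$ be the $\C$-span of this basis. Then
\begin{align*}
T:=T_A(\Omega_A)=A\otimes T(V),\qquad B=A\otimes U(L^+(V)).
\end{align*}

For each $l\ge 1$ there is a homomorphism of graded algebras
\begin{align*}
\theta\colon\Lambda\to T/T^{>l},\qquad
\theta(u)\equiv\bar u+d\bar u \mod T^{\ge 2}.
\end{align*}
Indeed, this formula defines $\theta$ for $l=1$. In cohomological degree
zero, $T/T^{>l+1}\to T/T^{>l}$ is a central extension of NC nilpotent
algebras. Hence $\theta|_R$ lifts, and the free generators can be lifted
arbitrarily. We take $l$ large.

(i) Since $A$ is central in $T$, the map $\theta$ sends a commutator of
length $k$ to the right hand side of (\ref{symbol}) modulo $T^{>k}$.
So $\theta(W^b)\subset T^{\ge b}$, and we get a surjection of $A$-algebras
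$\bar\theta\colon\gr_W\Lambda\to B$ satisfying (\ref{symbol}).
Commutators generate $\gr_W\Lambda$ over $A$. Hence $\bar\theta$ is unique
and commutes with the differentials.

We claim that the class in $\gr_W^k\Lambda$ of a commutator of length $k$ is
a derivation in each entry. By the Jacobi identity it suffices to treat the
innermost entry. Expand $\ad(u_1)\cdots\ad(u_{k-1})(uv)$ by the Leibniz rule.
Apart from the two extreme terms, each term is a product of two commutators
of total length $k+1$. This proves the claim.

A derivation from $\Lambda$ to an $A$-module factors through $\Omega_A$.
So $\gr_W\Lambda$ is generated over $A$ by commutators of chosen lifts
$\tilde x_i$ of the $x_i$. In other words, the substitution
$dx_i\mapsto\tilde x_i$ gives a surjection $B\to\gr_W\Lambda$.
Its composite with $\bar\theta$ is the identity, which proves (i).

(ii) We have $\theta(\widetilde{\cI})\subset\cI+T^{\ge1}$. So the component
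of $\theta(W^w_{\cI})$ in $T^b$ lies in $\cI^{w-b}T^b$. Since $B_b$ is a
direct summand of the $A$-module $T^b$, the image in question is contained in
$\cI^{w-b}B_b$. Conversely, $\widetilde{\cI}^{\,w-b}W^b$ maps onto
$\cI^{w-b}B_b$.

(iii) Let $U_j$ be the PBW filtration of $T(V)=U(L(V))$, and put
\begin{align*}
G^d=\bigoplus_b A\otimes(U_{b-d}\cap V^{\otimes b})\subset T.
\end{align*}
Then $G^0=T$, $G^dG^{d'}\subset G^{d+d'}$ and
$[G^d,G^{d'}]\subset G^{d+d'+1}$. Hence $\theta(F^d)\subset G^d$ modulo
$T^{>l}$. The filtration $U_j$ induces the PBW filtration on $U(L^+(V))$,
which gives one inclusion. For the other, a product of $r\le b-d$ commutators
of total length $b$ lies in $F^{b-r}\subset F^d$.
\end{proof}

\subsection{Classes of the truncations}
By (\ref{symbol}), the isomorphisms on the overlaps induce the identity of
$B$. So the $W$-graded pieces of the quotients below glue to dg-modules on $N$.

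\begin{defi}\label{def:classes}
(i) If $(N,\cO_\bullet)$ is a $[0,1]$-manifold, we put
\begin{align*}
(\cO_M^{\ncvir})^{\le d}_{\le w}
=\big[\!\big[\gr_W\big(\cO^{\nc}_\bullet/(F^{d+1}+W^{w+1})\big)\big]\!\big],
\qquad
(\cO_M^{\ncvir})_{\le w}=(\cO_M^{\ncvir})^{\le w}_{\le w}.
\end{align*}

(ii) Let $(N,\cO_\bullet)$ be arbitrary. Let $Y\subset M$ be a closed
subscheme with ideal $I\subset\cO_N$, and let $\cI$ be the dg-ideal
$I\oplus\cO_{<0}$. We put
\begin{align*}
(\cO_Y^{\nc})_{\le w}
=\big[\!\big[\gr_W\big(\cO^{\nc}_\bullet/W_{\cI}^{w+1}\big)\big]\!\big]
\in K_0(Y).
\end{align*}
\end{defi}

If the local sheaves glue, these are the alternating sums of the cohomology
sheaves of the quotients themselves. Define $z_{r,b}(\cE)\in K^0(M)$ by
\begin{align}\label{z}
\sum_{r,b}z_{r,b}(\cE)s^rq^b=\prod_{k\ge2}S_{sq^k}(L_k(\cE)).
\end{align}

\begin{prop}\label{prop:classes}
The sums in Definition~\ref{def:classes} are finite, and
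\begin{align}
\label{f1}
(\cO_M^{\ncvir})^{\le d}_{\le w}
&=\sum_{b\le w,\ b-r\le d}z_{r,b}(\cE)\cdot\cO_M^{\vir},\\
\label{f2}
\sum_{w\ge0}(\cO_M^{\ncvir})_{\le w}\,q^w
&=\frac{\Phi^{\vir}(q)}{(1-q)(1-q\cE)},\\
\label{f3}
\sum_{w\ge0}(\cO_Y^{\nc})_{\le w}\,q^w
&=\frac{\Phi_Y(q)}{(1-q)(1-q\cE)}.
\end{align}
Here
\begin{align*}
\Phi^{\vir}(q)=\lambda_{-q}(\cE)\cdot\cO_M^{\vir},\qquad
\Phi_Y(q)=\lambda_{-q}(\Omega_N)\sum_{a\ge0}[I^a/I^{a+1}]q^a.
\end{align*}
\end{prop}

\begin{proof}
In case (i), the piece of weight $b\le w$ has a finite filtration whose
subquotients are the length $b$ parts of $S^r(L^+(\Omega_\bullet))$ with
$r\ge b-d$. This follows from Proposition~\ref{prop:gr} (iii) and PBW.
The subquotients are finitely generated and locally free, so (\ref{CFK})
gives (\ref{f1}). PBW for $T=U(L)$ gives
\begin{align}\label{PBW}
\prod_{k\ge2}S_{q^k}(L_k(\cE))=\frac{\lambda_{-q}(\cE)}{1-q\cE},
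\end{align}
and (\ref{f2}) follows.

In case (ii), the piece of weight $b\le w$ is $B_b/\cI^{w+1-b}B_b$ by
Proposition~\ref{prop:gr} (ii). It is a bounded complex of coherent
$\cO_N$-modules supported on $Y$, so its class can be computed term by term.
We filter it by the powers of $\cI$. Since
$\gr_{\cI}\cO_\bullet=\gr_I\cO_N\otimes S(\cQ_\bullet)$, the left hand side of
(\ref{f3}) equals
\begin{align*}
\frac1{1-q}\Big(\sum_a[I^a/I^{a+1}]q^a\Big)\,
S_q(\cE-\Omega_N)\,\frac{\lambda_{-q}(\cE)}{1-q\cE}.
\end{align*}
This is the right hand side.
\end{proof}

We have $z_{r,b}=0$ unless $b\ge 2r$. So for $w\ge2d$, (\ref{f1}) is Toda's
formula \cite[Theorem~3.9]{Tod2} for $(\cO_M^{\ncvir})^{\le d}$.
Following \cite[Definition~3.13]{Tod2}, we take (\ref{f1}) as the definition
for any projective scheme with a perfect obstruction theory of class $\cE$.
Formula (\ref{f2}) remains valid.

\section{The Gauss--Bonnet formula}\label{sec:GB}
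In this section we evaluate the series (\ref{f2}) and (\ref{f3}).
We do so in K-theory, before taking Euler characteristics.

\subsection{The numerators}
Let $\tau\colon K_0(M)\cong A_*(M)$ be the Riemann--Roch isomorphism
\cite[Section~18.3]{Ful}. It satisfies
$\tau(\cG\cdot x)=\ch(\cG)\cap\tau(x)$. We say that $x$ has dimension at most
$j$ if $\tau(x)\in A_{\le j}(M)$. By \cite[Section~3.4]{FG}, we have
\begin{align}\label{vRR}
\tau(\cO_M^{\vir})=\td(\cE^\vee)\cap[M]^{\vir}.
\end{align}
Fulton's Chern class is $c_F(Y)=c(T_N)\cap s(Y,N)$. It is independent of $N$
by \cite[Example~4.2.6]{Ful}. We write $c_F(Y)_0$ for its zero dimensional
part.

\begin{lem}[\cite{FG},~\cite{Tho}]\label{lem:poly}
Both $\Phi^{\vir}(q)$ and $\Phi_Y(q)$ are polynomials, the first of degree at
most $n$. We have
\begin{align*}
\tau(\Phi^{\vir}(1))=c_n(\cE^\vee)\cap[M]^{\vir},\qquad
\tau(\Phi_Y(1))=c_F(Y)_0.
\end{align*}
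\end{lem}

\begin{proof}
For a class $\cG$ of rank $m$, put $g_i(\cG)=(-1)^i\gamma^i(\cG-m)$, where
$\gamma^i$ is Grothendieck's operation. Then
\begin{align*}
\lambda_{-q}(\cG)=\sum_{i\ge0}(1-q)^{m-i}q^ig_i(\cG),\qquad
\ch g_i(\cG)=c_i(\cG^\vee)+\text{higher terms}.
\end{align*}
So $g_i(\cG)$ lowers dimensions by $i$. By (\ref{vRR}), we obtain
\begin{align}\label{Phivir}
\Phi^{\vir}(q)=\sum_{i=0}^n(1-q)^{n-i}q^ig_i(\cE)\cdot\cO_M^{\vir},
\end{align}
which proves the first case.

For the second case, put $m=\dim N$. Let $\pi\colon\mathbb{P}\to Y$ be the
projective closure of the normal cone of $Y$ in $N$. Put $h=1-[\cO(-1)]$ and
$\beta_j=\pi_*(h^j[\cO_{\mathbb P}])$. By the definition of Segre classes,
$\tau(\beta_j)$ is $s(Y,N)_{m-j}$ plus terms of smaller dimension.
For $a\gg0$ we have $\pi_*[\cO(a)]=\sum_{i\le a}[I^i/I^{i+1}]$. We also have
\begin{align*}
\sum_{a\ge0}(1-h)^{-a}q^a=1+q\sum_{j\ge0}\frac{h^j}{(1-q)^{j+1}}.
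\end{align*}
Hence there is a polynomial $\rho(q)$ such that
\begin{align*}
\sum_a[I^a/I^{a+1}]q^a=(1-q)\rho(q)+q\sum_{j=0}^m\frac{\beta_j}{(1-q)^j}.
\end{align*}
Multiply this by $\lambda_{-q}(\Omega_N)$. Since $g_i(\Omega_N)\beta_j=0$ for
$i+j>m$, the result is a polynomial. Its value at $q=1$ is
$\sum_{i+j=m}g_i(\Omega_N)\beta_j$, which corresponds to $c_F(Y)_0$.
\end{proof}

\subsection{NC Hilbert--Samuel functions}
Let $(H_w,\Phi)$ denote either of the pairs
$((\cO_M^{\ncvir})_{\le w},\Phi^{\vir})$ and $((\cO_Y^{\nc})_{\le w},\Phi_Y)$.
By Lemma~\ref{lem:poly}, $\Phi(1)$ is a zero dimensional class, of degree
$e^{\vir}(M)$ or $e^F(Y)$ respectively. So the next result implies
Theorems~\ref{intro:A} and~\ref{intro:B}.

\begin{thm}\label{thm:GB}
Suppose that $n\neq1$. There is a polynomial $\mathbf{P}(w)$ with
coefficients in $K_0$ such that
\begin{align}\label{GB}
H_w=\frac{\Phi(1)}{1-n}+n^w\mathbf{P}(w),\qquad w\gg0.
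\end{align}
In the virtual case with $n\ge2$, this holds for $w\ge n-1$, and
$\mathbf{P}$ has degree at most $n$. The coefficient of $w^n$ in
$\chi(\mathbf{P}(w))$ is then
\begin{align*}
\frac{(n-1)^{n-1}}{n!\,n^{2n-1}}\int_{[M]^{\vir}}c_1(\cE)^n.
\end{align*}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:poly} we can write $\Phi(q)=\Phi(1)+(1-q)\Psi(q)$ with a
polynomial $\Psi(q)=\sum_{i=0}^l\Psi_iq^i$. Since $\Phi(1)$ is zero
dimensional, $\cE\cdot\Phi(1)=n\Phi(1)$. Proposition~\ref{prop:classes} gives
\begin{align*}
\sum_wH_wq^w=\frac{\Phi(1)}{(1-q)(1-nq)}+\frac{\Psi(q)}{1-q\cE}.
\end{align*}
For $w\ge l$ we therefore have
\begin{align}\label{Hw}
H_w=(1+n+\dots+n^w)\Phi(1)+\sum_{i=0}^l\cE^{w-i}\Psi_i.
\end{align}
The class $\cE-n$ acts nilpotently. If $n=0$, the last sum vanishes for
$w\gg0$. Otherwise
\begin{align*}
\cE^{w-i}\Psi_i=n^w\sum_{j\ge0}\binom{w-i}{j}n^{-i-j}(\cE-n)^j\Psi_i
\end{align*}
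is $n^w$ times a polynomial in $w$. This proves (\ref{GB}).

In the virtual case with $n\ge2$, (\ref{Phivir}) shows that we may take
$l=n-1$, and that $\Psi(q)=(1-q)^{n-1}\cO_M^{\vir}$ modulo classes of
dimension at most $n-1$. So only $j\le n$ contributes. The coefficient of
$w^n$ in $\mathbf P$ is $(\cE-n)^n\Psi(1/n)/(n!\,n^n)$, whose degree is as
stated.
\end{proof}

Since $n\neq1$, the constant term in (\ref{GB}) is determined by the sequence
$H_w$. We can now give a value to (\ref{intro:sum}).

\begin{defi}
For $n\neq1$, the \textit{full NC virtual structure sheaf} and the
\textit{NC arithmetic genus} are
\begin{align*}
\cO_M^{\ncvir}=\frac{\Phi^{\vir}(1)}{1-n}\in K_0(M),\qquad
\chi^{\nc}(M)=\chi(M,\cO_M^{\ncvir})=\frac{e^{\vir}(M)}{1-n}.
\end{align*}
\end{defi}

\begin{rmk}
The series $\sum_w(H_w-H_{w-1})q^w$ of the graded pieces is the rational
function $\Phi(q)/(1-q\cE)$, and the constant term is its value at $q=1$.
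If a prime $p$ divides $n$, then $n^w\chi(\mathbf P(w))$ tends to zero in
$\Q_p$. So the integers $\chi(H_w)$ converge $p$-adically to the degree of
the constant term. In the virtual case, all these numbers are deformation
invariant by \cite[Section~3.5]{FG}.
\end{rmk}

\begin{rmk}
For a moduli space of sheaves, take a dg-model whose tangent complex at $[E]$
is $\mathrm{Cone}(\C\to\mathbf{R}\Hom(E,E))[1]$, as in
\cite[Theorems~5.2 and~5.4]{Tod2}. Then $1-n=\chi(E,E)$, with or without
higher obstructions. The value $n=1$ has to be excluded: in the virtual case,
(\ref{Hw}) then gives $H_w=\cO_M^{\vir}$ for all $w$.
\end{rmk}

\begin{exam}
Let $n=2$. Put $e=e^{\vir}(M)$ and $K^2=\int_{[M]^{\vir}}c_1(\cE)^2$.
For $w\ge1$, (\ref{Hw}) gives
\begin{align*}
\chi(H_w)=-e+2^{w-4}\big(8\chi(\cO_M^{\vir})-4(w-3)e+(w-1)(w-2)K^2\big).
\end{align*}
For Kapranov's NC projective plane, the values are $1,2,10,47,\dots$ and
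$\chi^{\nc}=-3$.
\end{exam}

\section{Virtual Chern numbers via NC truncations}\label{sec:cob}
In this section we show that no virtual Chern number is lost by the
truncations. We fix $n\ge2$.

\subsection{The universal ring}
Let $\cA$ be the polynomial ring over $\Q$ on variables $\kappa_a$ of degree
$a=1,\dots,n$, modulo the elements of degree greater than $n$. Let $\fm$ be
its maximal ideal. We regard $\cA$ as the universal ring of characteristic
classes of $\cE$, by setting
\begin{align*}
\ch(\cE)=n\exp(\kappa_1+\dots+\kappa_n).
\end{align*}
The Adams operation $\psi^j$ is multiplication by $j^a$ on $\cA_a$, and
$\ch S_y(\cG)=\exp\sum_{j\ge1}y^j\psi^j(\ch\cG)/j$. Taking logarithms in
(\ref{PBW}) and applying M\"obius inversion gives the classical formula
(cf.~\cite{KS})
\begin{align}\label{Witt}
\ell_k:=\ch L_k(\cE)=\frac1k\sum_{d\mid k}\mu(d)\,n^{k/d}
\exp\Big(k\sum_ad^{a-1}\kappa_a\Big).
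\end{align}
We denote the component of $\ell_k$ in $\cA_a$ by $\ell_{k,a}$.

\begin{thm}\label{thm:cob}
The elements $\ch z_{r,b}(\cE)$ span $\cA$ as a $\Q$-vector space.
Consequently, for every polynomial $C$ in the Chern classes of $\cE$, the
cycle $C\cap[M]^{\vir}$ is a finite linear combination of the cycles
$\tau\big((\cO_M^{\ncvir})^{\le d}_{\le w}\big)$. The coefficients depend only
on $C$ and $n$.
\end{thm}

The second assertion follows from the first. Indeed, by (\ref{f1}), each
$z_{r,b}(\cE)\cdot\cO_M^{\vir}$ is a second difference of the classes
$(\cO_M^{\ncvir})^{\le d}_{\le w}$, and the Todd class in (\ref{vRR}) is a
unit of $\cA$. Taking degrees gives Theorem~\ref{intro:D}.

To prove the first assertion, suppose that a non-zero linear form
$\varphi\colon\cA\to\Q$ kills all the $\ch z_{r,b}(\cE)$. Let $m$ be the
largest degree on which $\varphi$ is non-zero. Since $z_{0,0}=1$, we have
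$m\ge1$. Let $\varphi_m$ be the projection to $\cA_m$ followed by $\varphi$.
The next two lemmas show that $\varphi_m=0$, which is a contradiction.

\subsection{Isolating one Lie power}
Let $\delta\colon\cA\to\fm$ be the linear map which kills $\cA_0$ and
multiplies $\cA_a$ by $(a-1)!$ for $a\ge1$.

\begin{lem}\label{lem:iso}
We have $\varphi_m(\exp\delta\ell_k)=0$ for all $k\ge2$.
\end{lem}

\begin{proof}
For $a\ge 1$, let $f_a(y)$ be the rational function $\sum_{j\ge1}j^{a-1}y^j$.
Its only pole is at $y=1$, with leading term $(a-1)!/(1-y)^a$. We have
$f_a(0)=0$ and $f_1(\infty)=-1$, and $f_a(\infty)=0$ for $a\ge2$.

The Chern character of (\ref{z}) is an invertible scalar series times
$\exp\Theta(s,q)$, where
\begin{align*}
\Theta(s,q)=\sum_{j\ge2}\sum_{a=1}^n\ell_{j,a}f_a(sq^j).
\end{align*}
Hence $\varphi(\exp\Theta)=0$ as a power series. By (\ref{Witt}), the
coordinates of $\ell_j$ are $O(j^nn^j)$. So $\Theta$ is meromorphic on
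$\C\times\{|q|<1/n\}$, with poles on the curves $sq^j=1$. The identity
$\varphi(\exp\Theta)=0$ holds there by analytic continuation.

Fix $k$ and $y\in\C\setminus\{0,1\}$. Put $s=yq^{-k}$ and let $q\to0$.
The sum of the terms with $j>k$ tends to zero, and the arguments of the terms
with $j<k$ tend to infinity. We obtain
\begin{align*}
\varphi\Big(\exp\Big(-\sum_{2\le j<k}\ell_{j,1}
+\sum_{a=1}^n\ell_{k,a}f_a(y)\Big)\Big)=0.
\end{align*}
The degree $a$ component of this exponential has a pole of order at most $a$
at $y=1$. The coefficient of $(1-y)^{-a}$ in it is the degree $a$ component of
$\exp\delta\ell_k$. Multiplying by $(1-y)^m$ and letting $y\to1$ proves the
lemma.
\end{proof}

\subsection{Separating the divisors}
\begin{lem}\label{lem:sep}
The vanishing in Lemma~\ref{lem:iso} implies that $\varphi_m=0$.
\end{lem}

\begin{proof}
Suppose not, and let $r\ge1$ be maximal with $\varphi_m(\fm^r)\neq0$. Choose
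primes $p_1,\dots,p_r$ with
\begin{align}\label{lac}
p_{i+1}>r\,p_1\cdots p_i\qquad(0\le i<r),
\end{align}
and put $D=p_1\cdots p_r$. Define
\begin{align*}
u(d,k)=\frac1k\,\delta\exp\Big(k\sum_ad^{a-1}\kappa_a\Big),\qquad
v(d)=\sum_a(a-1)!\,d^{a-1}\kappa_a.
\end{align*}
Since $\delta(1)=0$, the element $u(d,k)$ is a polynomial in $d$ and $k$ with
coefficients in $\fm$. It is congruent to $v(d)$ modulo $\fm^2$.

Take $k=Dp$, where $p$ is a prime not dividing $D$. The divisors of $k$ are
$d$ and $dp$ with $d\mid D$. By (\ref{Witt}),
\begin{align*}
\delta\ell_{Dp}=g(p)+\sum_{d\mid D}\mu(d)(n^p)^{D/d}u(d,Dp),\qquad
g(x)=-\sum_{d\mid D}\mu(d)n^{D/d}u(dx,Dx).
\end{align*}
So the polynomial
\begin{align*}
G(x,y)=\varphi_m\Big(\exp\Big(g(x)+\sum_{d\mid D}\mu(d)\,y^{D/d}u(d,Dx)
\Big)\Big)\in\Q[x,y]
\end{align*}
vanishes at $(p,n^p)$ for infinitely many $p$. As $n\ge2$, the number $n^p$
grows faster than any power of $p$. It follows that $G=0$.

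Consider the coefficient of $y^{D/p_1+\dots+D/p_r}$ in $G$. Its terms are
indexed by multisets $\{d_1,\dots,d_t\}$ of divisors of $D$ with
$\sum1/d_j=\sum1/p_i$. Those with $t>r$ vanish, because $\varphi_m$ kills
$\fm^{r+1}$. By Lemma~\ref{lem:frac} below, the only remaining multiset is
$\{p_1,\dots,p_r\}$. Working modulo $\fm^{r+1}$, we find
\begin{align*}
\varphi_m\big(v(p_1)\cdots v(p_r)\big)=0.
\end{align*}

This holds for all primes satisfying (\ref{lac}). Each $p_{i+1}$ can take
infinitely many values once $p_1,\dots,p_i$ are fixed. So the polynomial
$\varphi_m(v(x_1)\cdots v(x_r))$ is zero. Its coefficients are non-zero
multiples of the numbers $\varphi_m(\kappa_{a_1}\cdots\kappa_{a_r})$.
Hence $\varphi_m(\fm^r)=0$, contrary to the choice of $r$.
\end{proof}

The following lemma completes the proof of Theorem~\ref{thm:cob}.

\begin{lem}\label{lem:frac}
Assume (\ref{lac}). If $d_1,\dots,d_t$ divide $D$, $t\le r$ and
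$\sum_j1/d_j=\sum_i1/p_i$, then $d_1,\dots,d_t$ is a permutation of
$p_1,\dots,p_r$.
\end{lem}

\begin{proof}
Put $D_i=p_1\cdots p_i$ for $0\le i\le r$. We claim that
\begin{align*}
\sum_{j\,:\,d_j\mid D_i}\frac1{d_j}=\frac1{p_1}+\dots+\frac1{p_i}.
\end{align*}
For $i=r$ this is the assumption. For $i<r$, the terms omitted from either
side add up to at most $r/p_{i+1}<1/D_i$. Both sides are integral multiples of
$1/D_i$, so they are equal.

Taking differences, the $d_j$ with largest prime factor $p_i$ contribute
exactly $1/p_i$. So there is at least one of them for each $i$.
As $t\le r$, there is exactly one, and it equals $p_i$.
\end{proof}

\section{Moduli spaces of stable sheaves on surfaces}\label{sec:surf}
In this section we identify the NC arithmetic genera for sheaves on a smooth
projective polarized surface $X$.

\subsection{Vafa--Witten invariants}
Let $M$ be the moduli space of stable sheaves of rank $r>0$ with fixed
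determinant and second Chern class. Assume that all the semistable sheaves
with these invariants are stable. The trace-free $\Ext$ groups define a
perfect obstruction theory of rank
\begin{align*}
n=2rc_2-(r-1)c_1^2-(r^2-1)\chi(\cO_X).
\end{align*}
If $H^1(\cO_X)=H^2(\cO_X)=0$, it is the one considered in~\cite{Tod2}, and
$1-n=\chi(E,E)$. By Tanaka--Thomas~\cite{TT}, the contribution of $M$ to the
Vafa--Witten invariant, called the instanton part, is $(-1)^ne^{\vir}(M)$.
It is the whole invariant if $\deg K_X<0$. Theorem~\ref{thm:GB} gives the
following.

\begin{cor}\label{cor:VW}
If $n\ge2$, the instanton part of the Vafa--Witten invariant equals
$(-1)^n(1-n)\chi^{\nc}(M)$.
\end{cor}

\begin{exam}
Let $M_c$ be the moduli space on $\mathbb{P}^2$ with $r=2$, $c_1=-1$ and
$c_2=c$. It is smooth of dimension $4c-4$. Let $H(-)$ be the Hurwitz class
number. Klyachko's formula~\cite{Kly} for $e(M_c)$ gives
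\begin{align*}
\sum_{c\ge1}(5-4c)\,\chi^{\nc}(M_c)z^c
=\frac{3\sum_{c\ge1}H(4c-1)z^c}{\prod_{i\ge1}(1-z^i)^6}.
\end{align*}
\end{exam}

\subsection{NC thickenings for K3 surfaces}
Let $X$ be a K3 surface. Let $M$ be a connected component of the moduli space
of stable sheaves whose Hilbert polynomial $\alpha$ satisfies
$\gcd\{\alpha(j):j\in\mathbb{Z}\}=1$. By Mukai~\cite{Muk}, $M$ is smooth and
projective, and the Yoneda pairing on $\Ext^1(E,E)$ makes it symplectic.
We assume that $\dim M=2k\ge4$. Then $\chi(E,E)=2-2k$.

By \cite[Theorem~1.2]{Tod1}, $M$ is covered by affine NC schemes whose
completed local rings are the algebras (\ref{intro:R}). They are isomorphic on
the overlaps by maps whose abelianizations are the identity. We write
$\cO_M^{\nc}$ for their structure sheaves. As before, classes of truncations
are defined through $\gr_W$.

At a point $x=[E]$, with $V=\Ext^1(E,E)^\vee$, we have
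\begin{align}\label{onerel}
R_E^{\nc}=\widehat T(V)/(f),\qquad f=\omega+\text{higher terms},
\end{align}
where $\omega\in\bigwedge^2V$ is non-degenerate. The abelianization of $f$ is
zero, because $M$ is smooth. In a Darboux basis $x_i,y_i$, we may take
$y_1x_1$ as the leading word of $f$, longer words being regarded as smaller.
This word has no self-overlap. Apply the diamond lemma~\cite{Ber} modulo each
power of the maximal ideal $\fm$. It shows that the words not containing
$y_1x_1$ form a topological basis of $R_E^{\nc}$, and a basis of
$T(V)/(\omega)$. Hence
\begin{align}\label{diamond}
\gr_{\fm}R_E^{\nc}=T(V)/(\omega),
\end{align}
with Hilbert series $1/(1-2kq+q^2)$.

\begin{prop}\label{prop:K3}
There is a line subbundle $\cK\subset\Omega_M^2$, spanned at each point by a
non-degenerate form, with the following property. Let $\fg$ be the quotient of
$L(\Omega_M)$ by the Lie ideal generated by $\cK$, and let $\fg^+$ be its part
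of length at least two. Then (\ref{symbol}) defines an isomorphism
\begin{align*}
\gr_W\cO_M^{\nc}\cong U(\fg^+).
\end{align*}
\end{prop}

\begin{proof}
Let $R$ be the algebra of sections of $\cO_M^{\nc}$ over a small affine open
set. Let $\widetilde R$ be the NC smooth thickening of $R^{ab}$
\cite[Theorem~1.6.1]{Kap}. By smoothness, the identity of $R^{ab}$ lifts to
$\widetilde R\to R$. By Proposition~\ref{prop:gr}, we get a map
\begin{align*}
\sigma\colon U(L^+(\Omega_M))=\gr_W\widetilde R\to\gr_WR.
\end{align*}
By (\ref{Wrules}), the class of a commutator depends only on the
abelianizations of its entries. So $\sigma$ is surjective and independent of
choices. In particular $\widetilde R\to R/W^w$ is surjective for all $w$.
Let $\cK\subset\Omega_M^2$ be the kernel of $\sigma$ in weight two.
Then $R/W^3=(\widetilde R/W^3)/\cK$.

Fix a closed point $x$ and an integer $w\ge3$. Write $\fm$ for the maximal
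ideal of $x$ in each of our rings. Lifting the generators in (\ref{onerel})
identifies $\widetilde R/\fm^w$ with $T(V)/T^{\ge w}(V)$, since the
completions of NC smooth algebras are free~\cite{Kap}. So the kernel of
$\widetilde R/\fm^w\to R/\fm^w$ is generated by the single element
$f\in W^2$. Since $W^b\subset\fm^b$, we have $W^w_{\fm}=\fm^w$. By
Proposition~\ref{prop:gr} (ii), the image of $W^2$ in
$\widetilde R/(W^3+\fm^w)$ is therefore $\Omega_M^2/\fm^{w-2}\Omega^2_M$.
The image of $\cK$ in this module is generated by the image of $f$, whose value
at $x$ is $\omega\neq 0$. As this holds for all $x$ and $w$, the sheaf $\cK$ is
a line subbundle, spanned at $x$ by $\omega$.

The Lie ideal generated by $\cK$ is spanned by the elements
$\ad(du_1)\cdots\ad(du_j)\kappa$ with $\kappa\in\cK$. A lift of $\kappa$ to
$W^2\widetilde R$ maps into $W^3R$, so its $j$-fold commutators map into
$W^{j+3}R$. Hence $\sigma$ kills this ideal, and induces a surjection
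$U(\fg^+)\to\gr_WR$.

The pair $(\Omega_M,\cK)$ is locally constant by the linear Darboux theorem,
so the graded pieces of $U(\fg^+)$ are vector bundles. By (\ref{diamond}), we
have $\gr_{\fm}R=U(\fg_x)$. The composite
\begin{align*}
U(\fg^+)\to\gr_WR\to\gr_{\fm}R=U(\fg_x)
\end{align*}
is evaluation at $x$ followed by the PBW inclusion
$U(\fg_x^+)\subset U(\fg_x)$. So a section in the kernel of the first map
vanishes at every closed point, and is zero.
\end{proof}

\begin{thm}\label{thm:K3}
Put $\xi=k+\sqrt{k^2-1}$. There are real polynomials $P_\pm$ such that
\begin{align*}
\chi(M,\cO_M^{\nc}/W^{w+1})=\frac{e(M)}{2-2k}+\xi^wP_+(w)+\xi^{-w}P_-(w),
\qquad w\gg0.
\end{align*}
\end{thm}

\begin{proof}
We have $U(\fg)=T(\Omega_M)/(\cK)$. This presentation gives a complex
\begin{align*}
0\to U(\fg)\otimes\cK\to U(\fg)\otimes\Omega_M\to U(\fg)\to\cO_M\to0,
\end{align*}
which is exact except possibly on the left. It is exact there too, by the
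Hilbert series of (\ref{diamond}). Non-degeneracy gives
$\cK^{\otimes k}\cong K_M\cong\cO_M$, so $[\cK]=1$ in rational K-theory.
Thus the class of $U(\fg)$ is $1/(1-q\Omega_M+q^2)$. By
Proposition~\ref{prop:K3} and PBW,
\begin{align*}
\sum_w[\cO_M^{\nc}/W^{w+1}]q^w
=\frac{\lambda_{-q}(\Omega_M)}{(1-q)(1-q\Omega_M+q^2)}.
\end{align*}
Write $\lambda_{-q}(\Omega_M)=\varepsilon+(1-q)\Psi(q)$, where
$\varepsilon=\lambda_{-1}(\Omega_M)$ is zero dimensional of degree $e(M)$.
The series becomes
\begin{align*}
\frac{\varepsilon}{(1-q)(1-2kq+q^2)}+\frac{\Psi(q)}{1-q\Omega_M+q^2}.
\end{align*}
Since $\Omega_M-2k$ is nilpotent, this is a rational function with finite
poles only at $1$ and $\xi^{\pm1}$. Its polar part at $q=1$ is
$\varepsilon/((2-2k)(1-q))$. The theorem follows from the partial fraction
expansion.
\end{proof}

Suppose that the rank is positive and the polarization is general. Then $M$ is
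deformation equivalent to the Hilbert scheme of $k$ points on $X$
\cite[Theorem~8.1]{Yos}. By G\"ottsche's formula~\cite{Got}, $e(M)$ is the
coefficient of $z^{k-1}$ in $1/\Delta(z)$, where
$\Delta(z)=z\prod_{i\ge1}(1-z^i)^{24}$.

\begin{cor}\label{cor:K3}
In this situation the constant term $\chi_k^{\nc}$ in Theorem~\ref{thm:K3}
depends only on $k$, and
\begin{align*}
-2z\frac{d}{dz}\sum_{k\ge2}\chi^{\nc}_kz^{k-1}=\frac1{\Delta(z)}-\frac1z-24.
\end{align*}
The first values are $\chi_2^{\nc}=-162$, $\chi_3^{\nc}=-800$ and
$\chi_4^{\nc}=-4275$.
\end{cor}

\end{document}
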